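\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\divr}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Unique continuation with nonnegative or magnetic potentials]
{On unique continuation with nonnegative or magnetic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Schr\"odinger operator $(-i\nabla-A)^2+V$ has a natural self-adjoint realization whenever $A\in L^2_{\mathrm{loc}}$ and $0\le V\in L^1_{\mathrm{loc}}$. We show that unique continuation fails in this class in every dimension $n\ge4$. We construct a potential $V\ge0$, lying in $L^q(\R^n)$ for all $1\le q<\frac{n-1}{2}$, such that $-\Delta+V$ has an eigenfunction in $C_c^\infty(\R^n)$. The same function is an eigenfunction of a purely magnetic operator with $A\in L^p(\R^n)$ for all $1\le p<n-1$. As consequences, we obtain embedded eigenvalues for compactly supported coefficients and flat bands for periodic ones.
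\end{abstract}

\maketitle

\section{Introduction}

\subsection{Carleman's method}
An equation has the unique continuation property if a solution in a connected domain which vanishes on a nonempty open set must vanish identically. For harmonic functions this follows from analyticity. In 1939, Carleman \cite{Car} replaced analyticity by weighted inequalities, and so made it possible to treat
\begin{equation}\label{schr}
-\Delta u+Vu=\lambda u
\end{equation}
with a rough potential $V$. Much of the later work asks how singular $V$ may be. The scaling of \eqref{schr} singles out $L^{n/2}$ for the potential and $L^n$ for a first-order coefficient, and both exponents have been reached.

\begin{theorem}[Jerison and Kenig \cite{JK}; Wolff \cite{Wol}]\label{thm_known}
Let $n\ge3$, let $\Omega\subset\R^n$ be a domain, and let $V\in L^{n/2}_{\mathrm{loc}}(\Omega)$, $b\in L^n_{\mathrm{loc}}(\Omega)$. If $u\in W^{2,2n/(n+2)}_{\mathrm{loc}}(\Omega)$ satisfies $|\Delta u|\le|V||u|+|b||\nabla u|$ and vanishes on a nonempty open set, then $u\equiv0$.
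\end{theorem}

Other scale-invariant classes were treated by Sawyer \cite{Saw}, Chanillo and Sawyer \cite{CS}, and Koch and Tataru \cite{KT1}. For recent quantitative results, see Malinnikova and Zhu \cite{MZ}. Below the critical exponent there are counterexamples. Kenig and Nadirashvili \cite{KN} found compactly supported solutions with $V\in L^1$, and Koch and Tataru \cite{KT2} found them with $V\in L^q$ for any $q<n/2$. These solutions are sustained by sources concentrated on tiny balls, and no lower bound on $V$ is obtained.

\subsection{Nonnegative potentials}
In spectral theory the two signs of $V$ play very different roles. The exponent $n/2$ is needed only for the negative part. If $0\le V\in L^1_{\mathrm{loc}}$, then $-\Delta+V$ is defined by its quadratic form, and Kato's inequality \cite{Kat} gives
\begin{equation}\label{kato}
-\Delta|u|\le\lambda|u|
\end{equation}
for solutions of \eqref{schr}. Thus solutions are locally bounded, and cannot imitate a pole however large $V$ is. Moreover, by results of Ancona \cite{Anc} and of Brezis and Ponce \cite{BP}, \emph{nonnegative} solutions have the unique continuation property for every such $V$. In the plane, the sign of $V$ is also known to help for solutions that change sign, as in the work of Kenig, Silvestre and Wang \cite{KSW}.

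It is therefore natural to ask whether unique continuation holds for all nonnegative, locally integrable potentials. To our knowledge this question has been open. Our first result answers it negatively for $n\ge4$. Throughout, $B$ is the open unit ball of $\R^n$.

\begin{theorem}\label{thm_electric}
Let $n\ge4$. There exist $\lambda>0$, a real function $u\in C_c^\infty(\R^n)$ with $\supp u=\overline B$, and a potential
\[
V\ge0,\qquad V\in L^q(\R^n)\quad\text{for all }1\le q<\frac{n-1}2,
\]
such that \eqref{schr} holds in $\R^n$. The potential is smooth in $B$ and vanishes outside $B$.
\end{theorem}

\begin{remark}
After a dilation, $\lambda$ can be any positive number. By \eqref{kato}, there is no nonzero compactly supported solution when $\lambda\le0$.
\end{remark}

\subsection{Magnetic potentials}
For a real vector field $A\in L^2_{\mathrm{loc}}(\R^n)$, let $H_A=(-i\nabla-A)^2$ be the self-adjoint operator associated with the form $\int|\nabla\varphi-iA\varphi|^2$. The space $C_c^\infty(\R^n)$ is a form core \cite{Sim}, and eigenfunctions again satisfy \eqref{kato}. Unique continuation follows from Theorem \ref{thm_known} when $A\in L^n_{\mathrm{loc}}$ is divergence-free. Kurata \cite{Kur} gave other sufficient conditions. The examples of \cite{KT2} with supercritical first-order terms are not required to have the self-adjoint structure of $H_A$. Our second result shows that this structure does not restore unique continuation.

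\begin{theorem}\label{thm_magnetic}
Let $n\ge4$, and let $u$ and $\lambda$ be as in Theorem \ref{thm_electric}. There exists a real vector field $A$, supported in $\overline B$, with
\[
A\in L^p(\R^n)\quad\text{for all }1\le p<n-1,
\]
such that $H_Au=\lambda u$.
\end{theorem}

\begin{remark}
One can also work in the Coulomb gauge. Write $A=A_0+\nabla\vartheta$ with $\divr A_0=0$ and $A_0\in L^p$ for $1<p<n-1$. By gauge invariance \cite{Lei}, $e^{-i\vartheta}u$ is a compactly supported eigenfunction of $H_{A_0}$.
\end{remark}

\subsection{Connections with spectral theory}
Rellich's uniqueness theorem and Theorem \ref{thm_known} exclude positive eigenvalues for compactly supported $V\in L^{n/2}$. For periodic coefficients, absolute continuity of the spectrum was proved by Shen \cite{She} when $V\in L^{n/2}_{\mathrm{loc}}$, and by Sobolev \cite{Sob} when $A$ is sufficiently smooth. Neither conclusion extends to the full form class.

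\begin{corollary}\label{cor_spec}
Let $n\ge4$, $1\le q<\frac{n-1}2$ and $2\le p<n-1$. Among the operators $-\Delta+V$ with $0\le V\in L^q_{\mathrm{loc}}(\R^n)$, and also among the operators $H_A$ with $A\in L^p_{\mathrm{loc}}(\R^n)$, there is
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item one with compactly supported coefficients and a positive eigenvalue embedded in its spectrum $[0,\infty)$;
\item one with periodic coefficients and an eigenvalue of infinite multiplicity.
\end{enumerate}
\end{corollary}

\subsection{Lower dimensions and the remaining exponents}
Where our solution oscillates with frequency $M$, the potential is at most of order $M^2$. Up to powers of $\log M$, it is concentrated on tubes of radius $1/M$ and total length $1$. This accounts for the exponent $\frac{n-1}2$. When $n\le3$ such a potential is not integrable, and we do not settle these dimensions. We also make no claim about the ranges $\frac{n-1}2\le q<\frac n2$ and $n-1\le p<n$.

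\subsection{Organization of the paper}
Section \ref{sec_peak} constructs the building block, an approximate solution with a high peak along a segment. In Section \ref{sec_electric} we add up copies of it, remove the error and prove Theorem \ref{thm_electric}. Section \ref{sec_magnetic} contains the proofs of Theorem \ref{thm_magnetic} and Corollary \ref{cor_spec}. Constants $C,c$ depend only on $n$, and $C_k$ also on $k$, unless stated otherwise. We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

\section{Construction of peak solutions}\label{sec_peak}

Write $x=(t,y)\in\R\times\R^{n-1}$, $r=|y|$ and $z=t+ir$, and let $\mathbf e=(1,0)$. We want a solution whose quotient by $e^{-t}$ has a high peak. A harmonic function with a pole of high order has such a peak, but it violates \eqref{kato}. We therefore spread the pole thinly along a long segment. Just outside a narrow tube around the segment, the function then looks like $e^{-t}$ times a wave in $y$. Inside the tube we exchange it for a patchwork of plane waves. The exchange creates errors of both signs, which will be dominated by a positive potential.

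Exchanging waves by means of cutoffs goes back to Pli\'s \cite{Pli}, H\"ormander \cite{Hor} and Meshkov \cite{Mes}; see also Filonov \cite{Fil} for a real example with compact support. The integral formulas we use for axially symmetric harmonic functions are classical, see \cite{Wei}.

In this section $L$ is a large parameter, and $o(1)$ refers to $L\to\infty$, uniformly in $x$. Set
\[
\ell=e^LL^{-13},\qquad N=\lceil e^LL^{-20}\rceil,\qquad R=L^5,\qquad I=[-\ell,\ell]\times\{0\}\subset\R^n,
\]
and
\[
F(z)=\exp\Big(-\frac N{2\ell}\int_{-\ell}^{\ell}\log\frac{z-\sigma}{\ell}\,d\sigma\Big).
\]
Since $N$ is an integer, $F$ is holomorphic and nonzero in $\C\setminus[-\ell,\ell]$, with $F(\bar z)=\overline{F(z)}$. Note that $|z-\sigma|=|x-\sigma\mathbf e|$ and $N/\ell\le2L^{-7}$. Hence
\begin{equation}\label{F_size}
\log|F(z)|=-N\log(2+|x|/\ell)+O(N),
\end{equation}
and, when $\dist(x,I)\ge1$,
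\begin{equation}\label{F_slow}
|F'/F|\le CL^{-6},\qquad \big|\nabla_x^k\log|F|\big|\le C_kL^{-6}\quad(k\ge1).
\end{equation}

\begin{lemma}\label{lem_harm}
Let $D=\{\dist(x,I)>R/2\}$ and $E_0=e^{-t}|F(z)|(1+r^2)^{-(n-2)/4}$. For large $L$ there is a smooth real function $U$ on $D$, depending only on $t$ and $r$, such that
\[
|\nabla^kU|+|\nabla^kE_0|\le C_kE_0\quad(k\ge0),\qquad|\Delta U|\le e^{-L^2/4}E_0 .
\]
If $L_j\to\infty$ and $x_j\in D$, then a subsequence of $U(x_j+\cdot)/E_0(x_j)$ converges in $C^\infty_{\mathrm{loc}}(\R^n)$ to $e^{-t}w(y)$, where $\widehat w$ is a nonzero finite measure with at most two atoms. In particular,
\begin{equation}\label{Utt}
|U_{tt}-U|=o(1)E_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $f(z)=e^{-z}F(z)$ and $\nu=\frac{n-4}2$. Using straight paths and the principal power, define
\begin{align*}
U_1&=\frac1i\int_{-i}^{i}f(t+r\zeta)(1+\zeta^2)^\nu\,d\zeta &&\text{for } r<4,\ |t|>\ell+R/4,\\
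U_2&=-2\im\int_i^{i+\infty}f(t+r\zeta)(1+\zeta^2)^\nu\,d\zeta &&\text{for } r>1 .
\end{align*}
The function $U_1$ is a multiple of the average of $f(t+i\omega\cdot y)$ over $\omega\in S^{n-2}$. So it is real, smooth and harmonic. The function $U_2$ is harmonic because
\[
\Big(\partial_{tt}+\partial_{rr}+\frac{n-2}r\partial_r\Big)\big[f(t+r\zeta)(1+\zeta^2)^\nu\big]
=\frac1r\,\partial_\zeta\big[f'(t+r\zeta)(1+\zeta^2)^{\nu+1}\big].
\]

Put
\[
J(r)=\int_{-1}^1\cos(r\sigma)(1-\sigma^2)^\nu\,d\sigma,\qquad
H(r)=r^{3-n}e^{-ir}\int_0^\infty e^{-\sigma}(\sigma^2+2ir\sigma)^\nu\,d\sigma .
\]
For $r>1$ and $\sigma\ge0$, \eqref{F_slow} gives $|F(z+\sigma)/F(z)-1|\le CL^{-6}\sigma e^{\sigma/2}$. Using this after the substitution $\zeta=i+\sigma/r$ in $U_2$, and using \eqref{F_slow} directly in $U_1$, we get
\begin{equation}\label{U_asym}
U_1=e^{-t}F(t)J(r)+o(1)E_0,\qquad U_2=-2e^{-t}\im\big(F(z)H(r)\big)+o(1)E_0 .
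\end{equation}
Moreover $r^{(n-2)/2}e^{ir}H(r)\to(2i)^\nu\Gamma(\nu+1)\neq0$ as $r\to\infty$. Thus $U_1$ and $U_2$ are $O(E_0)$. The bounds on $\nabla^kE_0$ follow from \eqref{F_slow}.

On the common domain of $U_1$ and $U_2$, apply Cauchy's theorem to the rectangle $0\le\re\zeta\le L^2$, $|\im\zeta|\le1$. There $t+r\zeta$ stays at distance at least $1$ from $[-\ell,\ell]$. The difference $U_1-U_2$ consists of the integrals over the right side of the rectangle and over the two horizontal rays beyond it. On these paths $|f(t+r\zeta)|\le CE_0e^{-\re\zeta/2}$, so $|U_1-U_2|\le e^{-L^2/3}E_0$. By interior estimates for harmonic functions,
\[
U=\chi(r-1)U_1+(1-\chi(r-1))U_2
\]
satisfies the stated bounds. The same shift of contour, with $F$ replaced by $1$, shows that $J=-2\im H$.

It remains to identify the limits, for which we use \eqref{U_asym}. Suppose the points $x_j$ stay at bounded distance from the axis. Since $F(t)$ is real, the limit has $w(y)=c_*J(|y+y_0|)$ with $c_*\ne0$. Then $\widehat w$ has a smooth density on $S^{n-2}$, and no atoms. If the distance to the axis tends to infinity, then $w(y)=c_*\cos(\omega\cdot y+\vartheta)$ with $c_*\ne0$ and $|\omega|=1$, and $\widehat w$ has two atoms. Finally, \eqref{Utt} holds because every limit is annihilated by $\partial_{tt}-1$.
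\end{proof}

We now fill in the tube. In the next lemma $v$ is the approximate solution, $Q$ is the potential and $E$ is the local amplitude of $v$.

\begin{lemma}\label{lem_peak}
For large $L$ there are smooth real functions $v$, $Q>0$ and $E>0$ on $\R^n$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $Q\le\min\{1,\exp(2L-L^{-4}\dist(x,I))\}$.
\item $|\nabla^kQ|\le C_kQ$ and $|\nabla^kv|+|\nabla^kE|\le C_kE$ for all $k\ge0$.
\item $\log E=-t-N\log(2+|x|/\ell)+O(N)$ for $|x|\le e^L$.
\item $|\Delta v-Qv|\le\big(o(1)Q+e^{-L^2/5}\big)E$.
\item For each $\kappa\in(0,1)$ there is $c_\kappa>0$ such that, if $L$ is large depending on $\kappa$, then $|v|\ge c_\kappa E$ on at least $9/10$ of the volume of every ball of radius $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon=L^{-1}$ and $\rho=L^4$. Fix a smooth convex function $\tau_0$ with $\tau_0(\sigma)=0$ for $\sigma\le0$ and $\tau_0(\sigma)=\sigma-\frac14$ for $\sigma\ge\frac12$. Set
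\[
\tau(t)=R\,\tau_0\Big(\frac{|t|-\ell}R\Big),\qquad d=\sqrt{\tau(t)^2+r^2},\qquad s=\frac{d-R}\rho .
\]
Then $\dist(x,I)-R/4\le d\le\dist(x,I)$. Where $d\ge R/2$, we have $\frac34\le|\nabla d|^2\le1$ and $|\nabla^kd|\le C_kR^{1-k}$ for $k\ge1$.

\smallskip
\noindent\textbf{Step 1: creating a positive potential.} On $\{s\ge0\}$ define
\[
m=\varepsilon e^{-s},\qquad\Theta=\rho^2m,\qquad X=(\Theta_t,-\nabla_y\Theta).
\]
Then $|\nabla^kX|\le C_k\rho^{1-k}m$, and in particular $x+X(x)\in D$. Direct computation gives
\begin{equation}\label{theta}
\Theta_{tt}+\Theta_{rr}=m\big(|\nabla d|^2+O(\rho/R)\big),\qquad
\Big|\Theta_{rr}-\frac{\Theta_r}r\Big|\le Cm\frac{r^2}{d^2}.
\end{equation}
Define on $\R^n$
\[
Q=\varepsilon\chi(s+1)+2\big(1-\chi(s+1)\big)(\Theta_{tt}+\Theta_{rr}).
\]
By \eqref{theta}, $Q$ is comparable to $\varepsilon e^{-\max(s,0)}$, and $|\nabla^kQ|\le C_k\rho^{-k}Q$. This proves (i).

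Let $\widetilde U(x)=U(x+X(x))$ and $\widetilde E(x)=E_0(x+X(x))$. The mixed $(t,y)$ entries of $\nabla X+\nabla X^T$ cancel. Hence, with the derivatives of $U$ evaluated at $x+X$,
\[
\Delta\widetilde U=\Delta U+2\Theta_{tt}U_{tt}-2\nabla_y^2\Theta:\nabla_y^2U+O(m^2+m/\rho)\widetilde E .
\]
The $y$-component of $x+X$ is parallel to $y$ and has length $r'=(1+O(\varepsilon))r$. Axial symmetry and \eqref{theta} therefore give
\[
\nabla_y^2\Theta:\nabla_y^2U=\Theta_{rr}\Delta_yU+(n-2)\Big(\frac{\Theta_r}r-\Theta_{rr}\Big)\frac{U_r}{r'}
=\Theta_{rr}(\Delta U-U_{tt})+O(m/R)\widetilde E .
\]
Together with Lemma \ref{lem_harm}, this yields
\begin{equation}\label{outer}
|\Delta\widetilde U-Q\widetilde U|\le\big(o(1)Q+Ce^{-L^2/4}\big)\widetilde E\qquad\text{for }s\ge1 .
\end{equation}

\smallskip
\noindent\textbf{Step 2: the waves in the tube.} Let
\[
\Phi=-t+\log|F(t+iR)|+\sqrt\varepsilon\,\rho\,\big(2\chi(s-1)-1\big).
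\]
This function is smooth on $\R^n$, with $\nabla\Phi=-\mathbf e+o(1)$ and $|\nabla^k\Phi|\le C_k/\rho$ for $k\ge2$. For $0\le s\le5$, \eqref{F_slow} and the bound $|X|\le C\varepsilon\rho$ give
$\log\widetilde E=-t+\log|F(t+iR)|+O(\varepsilon\rho)$. Consequently,
\begin{equation}\label{cross}
e^\Phi\ge\widetilde E\quad\text{for }0\le s\le2,\qquad e^\Phi\le\widetilde E\quad\text{for }3\le s\le5 .
\end{equation}

Take a smooth partition of unity $\beta_j(x)=\beta(L^{-2}x-j)$, $j\in\Z^n$, where $\beta\ge0$ is supported in $(-1,1)^n$. Write $[j]$ for the class of $j$ modulo $2\Z^n$. At each point, at most one $\beta_j$ from each class is nonzero. Fix $2^{n+1}$ pairwise nonparallel unit vectors $\omega_{[j],1},\omega_{[j],2}$ orthogonal to $\mathbf e$. By projecting and rescaling them, we find vectors $\xi_{j,l}=\omega_{[j],l}+o(1)$ such that
\[
\xi_{j,l}\cdot\nabla\Phi=0,\qquad|\xi_{j,l}|^2=|\nabla\Phi|^2-Q\qquad\text{at the point }L^2j .
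\]
Set
\[
S=e^\Phi\sum_j\beta_j\big(\cos(\xi_{j,1}\cdot x)+\cos(\xi_{j,2}\cdot x)\big).
\]
On $\supp\beta_j$ we have $(\nabla\Phi+i\xi_{j,l})\cdot(\nabla\Phi+i\xi_{j,l})=Q+O(L^2/\rho)$. Also $\Delta\Phi$ and the derivatives of $\beta_j$ are $O(L^{-2})$. Therefore
\begin{equation}\label{inner}
|\Delta S-QS|\le CL^{-2}e^\Phi=o(1)Qe^\Phi\qquad\text{for }s\le4 .
\end{equation}

\smallskip
\noindent\textbf{Step 3: gluing.} Define
\[
v=(1-\chi(s))\widetilde U+\chi(s-2)S,\qquad E=(1-\chi(s))\widetilde E+\chi(s-2)e^\Phi .
\]
By \eqref{cross}, each term is cut off in a region where the other has the larger amplitude. This gives (ii). The cutoffs produce an error $O(E/\rho)$ supported in $\{1\le s\le4\}$, where $1/\rho=o(1)Q$. With \eqref{outer} and \eqref{inner}, we obtain (iv). Property (iii) follows from \eqref{F_size}.

For (v), let $L_j\to\infty$ and $x_j\in\R^n$. The gradients of $X$ and of all the cutoffs in Steps 2 and 3 tend to zero uniformly. So a subsequence of $v(x_j+\cdot)/E(x_j)$ converges locally uniformly to
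\[
e^{-t}\big(\alpha w(y)+(1-\alpha)w_1(y)\big),\qquad0\le\alpha\le1 .
\]
Here $w$ is as in Lemma \ref{lem_harm}, and $w_1$ is a finite sum of cosines in which at least two nonparallel directions have nonzero coefficients. Thus $\widehat{w_1}$ has at least four atoms, while $\widehat w\neq0$ has at most two. The limit is therefore a nonzero real analytic function, and its zero set has measure zero. If (v) failed, we could choose $L_j$ and $x_j$ so that $|v|<E/j$ on a tenth of $B(x_j,\kappa)$. The limit would then vanish on a set of positive measure, a contradiction.
\end{proof}

\section{The electric case}\label{sec_electric}

From now on $L$ is a function on the unit ball. Let
\[
L(x)=\frac1{1-|x|},\qquad M=e^L,\qquad\Omega_K=\{x\in B:\ L(x)>K\}.
\]
We first build the solution in the thin shell $\Omega_K$.

\begin{theorem}\label{thm_shell}
For large $K$ there are real functions $u,V\in C^\infty(\Omega_K)$ with $\Delta u=Vu$ such that
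\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item $V\ge-1$, and $V\in L^q(\Omega_K)$ for all $1\le q<\frac{n-1}2$;
\item $u$ and all its derivatives tend to zero as $|x|\to1$;
\item $\nabla u\ne0$ at every zero of $u$ in $\Omega_K$.
\end{enumerate}
\end{theorem}

Property (3) lets us continue the solution into the rest of the ball.

\begin{proof}[Proof of Theorem \ref{thm_electric}]
Take $\theta\in C_c^\infty(B)$ with $0\le\theta\le1$ and $\theta=1$ near $B\setminus\Omega_K$. Let $u_1=(1-\theta)u+\gamma\theta$. By Sard's theorem applied to $(1-\theta)u/\theta$, we can choose $\gamma\in\R$ so that $\nabla u_1\ne0$ at the zeros of $u_1$ in $\{\theta>0\}$. Where $\theta=0$ we also have $\nabla\theta=0$, so the same holds there by (3).

The function $f=\Delta u_1-(1-\theta)Vu_1$ belongs to $C_c^\infty(B)$. Put
\[
u_2=u_1(1+hu_1),\qquad h=-\frac f{2(|\nabla u_1|^2+\Lambda u_1^2)},
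\]
with $\Lambda$ so large that $|hu_1|\le\frac12$. Then $u_2$ has the same zeros as $u_1$. At each of them $\nabla u_2\ne0$ and $\Delta u_2=f+2h|\nabla u_1|^2=0$. Hence $V_2=\Delta u_2/u_2$ extends smoothly across these zeros. Near $\partial B$ we have $u_2=u$ and $V_2=V$, so $V_2$ is bounded below and lies in $L^q(B)$ for $1\le q<\frac{n-1}2$.

Choose $\lambda>0$ with $V_2+\lambda\ge0$, and extend $u_2$ and $V_2+\lambda$ by zero. By (2) the extension of $u_2$ is smooth. Its support is $\overline B$, and it solves \eqref{schr} with this potential.
\end{proof}

The proof of Theorem \ref{thm_shell} rests on two lemmas. The first provides an approximate solution which is not too small on a thick set. We call a set \emph{$\kappa$-thick} if it occupies at least half the volume of $B(x,\kappa/M(x))$ for every $x\in\Omega_K$.

\begin{lemma}\label{lem_approx}
Fix $\kappa\in(0,1)$. For large $K$ there are smooth real functions $u_0$, $V_0\ge0$, $T>0$ and $\cR>0$ on $\Omega_{K-1}$ with the following properties.
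\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $V_0\le2M^2$, and $V_0\in L^q(\Omega_{K-1})$ for all $1\le q<\frac{n-1}2$.
\item $|\Delta u_0-V_0u_0|\le M^2\cR$ and $|\nabla\cR|\le C_*M\cR$, where $C_*$ depends only on $n$.
\item The set $\{|u_0|\ge2T\}$ is $\kappa$-thick.
\item $M^2\cR\le\delta_K(V_0+1)T$, where $\delta_K\to0$ as $K\to\infty$.
\item Each derivative of $V_0$ and of $u_0/T$ is bounded by a constant times a power of $M$. The functions $u_0$ and $\cR$, and all their derivatives, are $O(M^{-k})$ for every $k$.
\end{enumerate}
\end{lemma}

The second is a variant of the usual growth lemma. It will let us move the error onto the thick set.

\begin{lemma}\label{lem_solve}
There is $\kappa=\kappa(n)\in(0,1)$ such that the following holds for large $K$. Let $\cR>0$ satisfy $|\nabla\cR|\le C_*M\cR$ in $\Omega_{K-1}$. Let $P\ge0$ be smooth there, with $P\ge\kappa^{-2}M^2$ on a $\kappa$-thick set. Then for every smooth $h$ with $|h|\le M^2\cR$, there is $g\in C^\infty(\Omega_K)$ with
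\[
-\Delta g+Pg=h,\qquad|g|\le C\kappa^2\cR .
\]
If $h\ge0$, one can take $g\ge0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_shell}]
Take $\kappa$ from Lemma \ref{lem_solve}, and then the functions of Lemma \ref{lem_approx}. Define
\[
W=\kappa^{-2}M^2\big(1-\chi(|u_0|/T)\big),\qquad P=V_0+W .
\]
By (b) and (c), Lemma \ref{lem_solve} provides solutions of
\[
-\Delta g_1+Pg_1=\Delta u_0-V_0u_0,\qquad-\Delta g_2+Pg_2=\kappa^2W\cR,
\]
with $|g_1|+|g_2|\le C\kappa^2\cR$ and $g_2\ge0$. By the strong maximum principle, $g_2>0$. Sard's theorem gives $\gamma\in(0,1)$ such that $-\gamma$ is a regular value of $(u_0+g_1)/g_2$. Then
\[
u=u_0+g_1+\gamma g_2
\]
satisfies (3), and
\[
\Delta u-V_0u=W\big(g_1+\gamma g_2-\gamma\kappa^2\cR\big).
\]
By (a) and (d), $|u-u_0|\le T/2$ for large $K$. Hence $|u|\ge T/2$ on $\supp W$, and we may divide by $u$ there. We obtain $\Delta u=Vu$ with a smooth $V$ satisfying
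\[
|V-V_0|\le CM^2\cR/T\le\tfrac12(V_0+1)
\]
for large $K$. This proves (1).

By (e), the derivatives of $P$ grow at most like powers of $M$. The two right-hand sides and their derivatives decay faster than any power of $M$, and so do $g_1$ and $g_2$. Interior estimates on balls of radius $1/M$ now give (2).
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem_approx}]
Since $|\nabla L|=L^2$, the functions $L$ and $M$ vary by a factor $1+O(L^{-9})$ on each ball $B(x,10L(x)^{-11})$. We use this without further comment. Let
\[
\phi(x)=\int_0^{|x|}e^{1/(1-\sigma)}\,d\sigma .
\]
Near $\partial B$ we have $\nabla\phi=Mx/|x|$, $|\nabla^2\phi|\le CML^2$ and $\phi\ge cML^{-2}$.

\smallskip
\noindent\textbf{Step 1: placing the peaks.} Write $L_a=L(a)$, $M_a=M(a)$ and $N_a=\lceil M_aL_a^{-20}\rceil$. Let $\cN\subset\Omega_{K-2}$ be a maximal set for which the balls $B(a,L_a^{-12})$, $a\in\cN$, are disjoint. Each $x\in\Omega_{K-1}$ has a point of $\cN$ within distance $3L^{-12}$, and at most $CL^n$ such points within distance $4L^{-11}$.

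For $a\in\cN$, let $O_a$ be a rotation taking $a/|a|$ to $\mathbf e$. Apply Lemma \ref{lem_peak} with parameter $L_a$, and define
\[
(v_a,E_a,Q_a)(x)=\big(e^{-\phi(a)}v,\ e^{-\phi(a)}E,\ M_a^2Q\big)\big(M_aO_a(x-a)\big).
\]
The segment $I$ becomes a radial segment centered at $a$, of half-length $L_a^{-13}$. On $B(a,3L_a^{-11})$, the function $\phi$ differs from its linearization at $a$ by $O(M_aL_a^{-20})$. So (iii) gives, on this ball,
\begin{equation}\label{envelope}
\log E_a(x)=-\phi(x)-N_a\log\big(2+L_a^{13}|x-a|\big)+O(N_a).
\end{equation}
We use an outer and an inner cutoff,
\[
\chi_a=\chi\big(L_a^{11}|x-a|\big),\qquad\theta_a=\chi\big(\tfrac12L_a^{13}|x-a|\big).
\]
The supports of the $\theta_a$ are disjoint. With coefficients $\gamma_a\in[1,2]$ to be chosen, set
\[
u_0=\sum_a\gamma_a\chi_av_a,\qquad\cE=\sum_a\chi_aE_a,\qquad V_0=\sum_a\theta_aQ_a .
\]
For large $K$, the following three facts hold in $\Omega_{K-1}$:
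\begin{align}
E_a&\le e^{-N_a}\cE&&\text{where }L_a^{-11}\le|x-a|\le3L_a^{-11},\label{factA}\\
\textstyle\sum_{b\ne a}\chi_bE_b&\le e^{-N_a}E_a&&\text{on }\supp\theta_a,\label{factB}\\
Q_a&\le e^{-L_a^2}&&\text{where }\theta_a\ne1 .\label{factC}
\end{align}
To see \eqref{factA}, note that the logarithm on the right of \eqref{envelope} is $2\log L+O(1)$ for $a$, and at most $\log L+O(1)$ for the point of $\cN$ nearest to $x$. In \eqref{factB}, it is $O(1)$ for $a$, and at least $\log L-O(1)$ for each of the $O(L^n)$ other terms. Finally, \eqref{factC} follows from (i), because the rescaled distance to the segment is at least $M_aL_a^{-13}$.

\smallskip
\noindent\textbf{Step 2: the potential and the error.} By (i), $V_0\le2M^2$. Also by (i), the potential of Lemma \ref{lem_peak} satisfies $\int Q^q\le\int Q\le C\ell R^{n-1}$ for $q\ge1$. Hence
\[
\int Q_a^q\le CL_a^{5n}M_a^{2q-n+1}.
\]
At most $Cj^{12n}$ points of $\cN$ have $j\le L_a<j+1$. The sum over $a$ therefore converges when $2q<n-1$, which proves (a).

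Next,
\[
\Delta u_0-V_0u_0=\sum_a\gamma_a\Big(\chi_a(\Delta v_a-Q_av_a)+2\nabla\chi_a\cdot\nabla v_a+v_a\Delta\chi_a+\chi_a(Q_a-V_0)v_a\Big).
\]
We estimate the first term by (iv), and the next two by (ii) and \eqref{factA}. In the last term we write $Q_a-V_0=(1-\theta_a)Q_a-\sum_{b\ne a}\theta_bQ_b$ and use \eqref{factC} and \eqref{factB}. The result is $|\Delta u_0-V_0u_0|\le M^2\cR$, where
\[
\cR=M^{-2}\big(\delta V_0+e^{-L^2/6}\big)\cE
\]
and the constant $\delta=\delta(K)\in(0,1)$ tends to zero as $K\to\infty$. From (ii), \eqref{factA} and \eqref{factC} we also get
\begin{equation}\label{derivs}
\begin{gathered}
|\nabla^ku_0|+|\nabla^k\cE|\le C_kM^k\cE,\qquad|\nabla^kV_0|\le C_kM^k\big(V_0+e^{-L^2}\big),\\
|\nabla^k\cR|\le C_kM^k\cR,
\end{gathered}
\end{equation}
with constants independent of $\kappa$ and $K$. This proves (b).

With $c_\kappa$ from (v), define
\[
T=\Big(M^{-n-3}+\frac{c_\kappa}8\sum_a\theta_a\Big)\cE .
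\]
Where some $\theta_a$ equals $1$, we have $T\ge c_\kappa\cE/8$. Elsewhere $V_0\le e^{-L^2/6}$ by \eqref{factC}. Thus
\[
M^2\cR/T\le8c_\kappa^{-1}\delta V_0+2M^{n+3}e^{-L^2/6},
\]
which proves (d). By \eqref{envelope} and the lower bound on $\phi$, we have $\cE\le\exp(-cML^{-2})$. Together with \eqref{derivs}, this proves (e).

\smallskip
\noindent\textbf{Step 3: avoiding cancellation.} Let
\[
Z=\Big\{x\in\Omega_{K-1}:\ |u_0(x)|<M^{-n-2}\max_a|\chi_av_a(x)|\Big\}.
\]
Take the $\gamma_a$ independent and uniformly distributed in $[1,2]$. For fixed $x$, condition on all coefficients except that of a largest term. This shows that $x\in Z$ with probability at most $2M(x)^{-n-2}$. By Fubini's theorem, we can fix the $\gamma_a$ so that $\int_ZM^{n+1}\le C$. In particular, for $x\in\Omega_K$ and large $K$, the set $Z$ occupies at most a tenth of $B_x=B(x,\kappa/M(x))$.

Given $x\in\Omega_K$, let $a$ maximize $\chi_aE_a(x)$. By (ii) and \eqref{derivs}, $\cE\le CL^nE_a$ on $B_x$. It follows from \eqref{factA} that $\chi_a=1$ on $B_x$, and from \eqref{factB} that $\theta_b=0$ on $B_x$ for all $b\ne a$. By (v), $|v_a|\ge c_\kappa E_a$ on at least $4/5$ of $B_x$. Consider such a point which is not in $Z$. If it lies in $\supp\theta_a$, then \eqref{factB} gives $|u_0|\ge c_\kappa\cE/2\ge2T$. Otherwise,
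\[
|u_0|\ge c_\kappa M^{-n-2}E_a\ge2M^{-n-3}\cE=2T .
\]
This proves (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_solve}]
For $K'>K$, solve the equation in the annulus $\Omega_K\setminus\overline{\Omega_{K'}}$ with zero boundary values, and extend $g$ by zero. If $h\ge0$, then $g\ge0$. It suffices to prove the bound uniformly in $K'$, since we can then let $K'\to\infty$ along a subsequence.

By Kato's inequality, $\Delta|g|\ge P|g|-M^2\cR$ in $\Omega_{K-1}$ in the sense of distributions. Suppose $g\not\equiv0$, and let $|g|/\cR$ attain its maximum at $x_0\in\Omega_K$. Put $r_0=\kappa/M(x_0)$, $B_0=B(x_0,r_0)$ and $S_0=\sup_{B_0}|g|$. On $B_0$ we have $\frac12\le M/M(x_0)\le2$, and so
\begin{equation}\label{sup}
S_0\le e^{2C_*\kappa}|g(x_0)| .
\end{equation}
Moreover $P\ge(2r_0)^{-2}$ on a set $G\subset B_0$ with $|G|\ge|B_0|/2$. The nonnegative function $\psi=S_0-|g|$ therefore satisfies
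\[
-\Delta\psi+(2r_0)^{-2}\psi\ge(2r_0)^{-2}S_0\mathbf 1_G-M^2\cR\qquad\text{in }B_0 .
\]
The Dirichlet Green function of $-\Delta+\frac14$ in the unit ball, with pole at the center, is positive and integrable. Its integral over any set of at least half the volume is thus bounded below by a positive constant. After rescaling, we find
\[
\psi(x_0)\ge c_0S_0-C\kappa^2\cR(x_0),
\]
where $c_0\in(0,1)$ and $C$ depend only on $n$. With \eqref{sup}, this gives
\[
|g(x_0)|\le(1-c_0)e^{2C_*\kappa}|g(x_0)|+C\kappa^2\cR(x_0).
\]
We choose $\kappa$ so that $(1-c_0)e^{2C_*\kappa}\le1-c_0/2$, and the bound follows.
\end{proof}

\section{The magnetic case}\label{sec_magnetic}

For a real function $u$, we formally have
\[
H_Au=-\Delta u+|A|^2u+iu^{-1}\divr(u^2A).
\]
So we need a field with $|A|^2=V$ for which $u^2A$ is divergence-free. The next lemma provides one, using a weighted distance function as a stream function.

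\begin{lemma}\label{lem_stream}
Let $\mu\ge0$ be continuous on $\R^n$ and supported in $\overline B$. There is a bounded measurable vector field $Y$ with $|Y|=\mu$ almost everywhere and $\divr Y=0$ in the sense of distributions.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_magnetic}]
Let $u,V,\lambda$ be those constructed for Theorem \ref{thm_electric}. The function $\mu=u^2\sqrt V$ is continuous, because $\mu^2=u^3(\Delta u+\lambda u)$. Take $Y$ from Lemma \ref{lem_stream}. Set $A=Y/u^2$ where $u\ne0$, and $A=0$ elsewhere. The zero set of $u$ in $B$ is a hypersurface, so $|A|^2=V$ almost everywhere. Thus $A\in L^p$ for $1\le p<n-1$, and $u$ belongs to the form domain of $H_A$.

For $\varphi\in C_c^\infty(\R^n)$, equation \eqref{schr} gives
\[
\int(\nabla u-iAu)\cdot\overline{(\nabla\varphi-iA\varphi)}
=\lambda\int u\bar\varphi-i\int A\cdot(u\nabla\bar\varphi-\bar\varphi\nabla u).
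\]
To see that the last integral vanishes, test $\divr(u^2A)=0$ against $\bar\varphi u/(u^2+\delta)$, where $\delta>0$:
\[
0=\int A\cdot\Big(\frac{u^2}{u^2+\delta}\,u\nabla\bar\varphi-\frac{u^2(u^2-\delta)}{(u^2+\delta)^2}\,\bar\varphi\nabla u\Big).
\]
Both fractions are bounded by $1$ in absolute value, and tend to $1$ on $\{u\ne0\}$ as $\delta\to0$. Dominated convergence proves the claim. Since $C_c^\infty(\R^n)$ is a form core, $H_Au=\lambda u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_spec}]
The operators in Theorems \ref{thm_electric} and \ref{thm_magnetic} are nonnegative and agree with $-\Delta$ outside $\overline B$. Weyl sequences supported outside $\overline B$ show that their spectrum is $[0,\infty)$. This proves (1). For (2), replace $V$ or $A$ by the sum of its translates by $4\Z^n$. The corresponding translates of $u$ are eigenfunctions with eigenvalue $\lambda$ and pairwise disjoint supports.
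\end{proof}

Finally, we construct the stream function.

\begin{proof}[Proof of Lemma \ref{lem_stream}]
Write $x=(x',x'')\in\R^2\times\R^{n-2}$, and define
\[
\Psi(x',x'')=\inf_\Gamma\int_\Gamma\mu(\cdot,x'')\,d\mathcal H^1,
\]
where $\Gamma$ ranges over the polygonal paths in $\R^2$ from $x'$ to $\{|x'|\ge1\}$. The function $\Psi$ is upper semicontinuous, has compact support, and is Lipschitz in $x'$ uniformly in $x''$. For $|x'|<1$, stopping a path when it first leaves the disc of radius $\delta$ about $x'$ gives
\[
\Psi(x',x'')=\min_{|h|=\delta}\Psi(x'+h,x'')+\delta\mu(x)+o(\delta)\qquad\text{as }\delta\to0 .
\]
Hence $|\nabla_{x'}\Psi|=\mu$ at every such point where $\Psi$ is differentiable in $x'$. For $|x'|>1$, both sides vanish. By Rademacher's theorem, $Y=(-\partial_2\Psi,\partial_1\Psi,0,\ldots,0)$ has the required properties.
\end{proof}

\end{document}
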